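\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{\upharpoonright}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Tower heights for partial orders]{Tower heights in the Ramsey theorem\\ for partial orders with linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, when $k$-element substructures are colored, the Ramsey theorem for partial orders with a linear extension is witnessed by a Boolean lattice whose dimension is a tower of height $k$. This height is optimal. For several linear extensions and $k\geq 3$, we show that the partial order costs essentially at most one exponential more than the linear orders alone.
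\end{abstract}

\maketitle

\section{The theorems}\label{S:theo}

In Ramsey's theorem for $k$-element sets, a homogeneous set of size $n$ is found in a set whose size is a tower of height $k$. The standard proofs of structural Ramsey theorems give much larger witnesses, with the number of exponentials growing with $n$. We show that, for partial orders with linear extensions, this growth can be avoided.

Orders are strict and logarithms have base $2$. Fix $p>0$. Following \cite{SZ}, a {\em structure} is a finite set with a partial order $P$ and linear orders $L_0,\dots,L_{p-1}$ extending $P$. Embeddings preserve and reflect all these orders, and their images are called {\em copies}. We write
\[
\cZ\to(\cY)^k_d
\]
if, for each $d$-coloring of the $k$-element subsets of $\cZ$, there is a copy of $\cY$ in $\cZ$ in which isomorphic $k$-element substructures have the same color. Solecki and Zhao \cite{SZ} proved that such a $\cZ$ exists for all $\cY$, $k$ and $d$. (They color one isomorphism type at a time, which is equivalent as far as existence is concerned.)

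Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. Let $\cB_N$ be the family of all subsets of $\{0,\dots,N-1\}$ ordered by inclusion, with the linear extension in which $x$ precedes $y$ if $\min(x\triangle y)\in y$.

\begin{theorem}\label{T:up}
Let $p=1$ and $k,d\geq2$. There is $C$ such that, for each structure $\cY$ with $n\geq k$ elements, $\cB_N\to(\cY)^k_d$ holds whenever
\[
N\geq \tw_k(Cn)\ \hbox{ if }k\geq 3,\qquad N\geq 2^{n^C}\ \hbox{ if }k=2.
\]
\end{theorem}

Let $R_k(n;q)$ be the classical Ramsey number for $k$-element sets and $q$ colors. We use the following known bounds; see \cite{ER,GRS}. For $k\geq 2$ there are $C,c>0$, depending only on $k$, such that
\begin{equation}\label{E:ram}
R_k(n;q)\leq \tw_k(Cnq\log q)\ \hbox{ for } q\geq 2,\qquad R_k(n;4)\geq \tw_k(cn)\ \hbox{ for large }n.
\end{equation}
If $\cY$ is a chain, coloring chains of sets according to their cardinalities shows that $N\geq R_k(n;d)-1$ is necessary. So for $k\geq3$ and $d\geq 4$, Theorem~\ref{T:up} is optimal up to the value of $C$, and for $k=2$ it has the optimal height. In fact, the dimension cannot be lowered by using other partial orders. Recall that the {\em order dimension} of a partial order is the least number of linear orders whose intersection it is; for $\cB_N$ it equals $N$.

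\begin{theorem}\label{T:low}
Let $p=1$ and $k\geq 3$. There is $c>0$ such that, for each large $n$, there is a structure $\cY$ with $n$ elements for which each $\cZ$ with $\cZ\to(\cY)^k_9$ has order dimension at least $\tw_k(cn)$.
\end{theorem}

For general $p$, let $r_p(k,n,d)$ be the least $N$ such that for each $n$-element $\cY$ there is $\cZ$ with at most $N$ elements and $\cZ\to(\cY)^k_d$. Define $r^0_p(k,n,d)$ in the same way using only structures with $P=\emptyset$. Clearly $r^0_p\leq r_p$.

\begin{theorem}\label{T:p}
Let $p\geq1$, $k\geq3$ and $d\geq2$. There are $C$ and $d'$ such that, for $n\geq k$,
\[
r_p(k,n,d)\leq \tw_3\Bigl(\bigl(n\log r^0_p(k,3n+k,d')\bigr)^C\Bigr)
\quad\hbox{and}\quad
r_p(k,n,d)\leq\tw_{pk+1}(Cn).
\]
\end{theorem}

Thus, for $p=1$, we determine the tower height of the dimension of a witness exactly, but that of its cardinality only up to one: it is $k$ or $k+1$.

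The qualitative theorem for $p=1$ goes back to \cite{NR1,PTW,Fo,Sok}, and for $P=\emptyset$ to \cite{Sok2}. Other proofs for $p=1$ are in \cite{Ma,NR2}. Arman and R\"odl \cite{AR} reproved the theorem of \cite{SZ}, and Dragani\'c and Ma\v sulovi\'c \cite{DM} extended it to several partial orders. For general $P$, these arguments rely on the Graham--Rothschild theorem, on the partite construction, or on products with an unbounded number of factors. To our knowledge, no bound of height independent of $n$ was known for any $k\geq 2$, even for $p=1$. For colorings of chains in Boolean lattices, lower bounds and bounds for particular $\cY$ are in \cite{CS,KMOW}. Bounds of the classical height are known for induced hypergraphs when edges are colored \cite{CDLRS}; for colorings of triangles in graphs, bounded height was obtained in \cite{BRS} for special classes of graphs.

Several ideas below are borrowed. Lemma~\ref{L:comb} adapts the argument of Erd\H os and Rado \cite{ER}. Condition (K2) excludes the quasicycles of \cite{NR2}. Lemma~\ref{L:flip} is modeled on a lower bound for simultaneous communication from \cite{BGKL}. Lemma~\ref{L:sub} uses the chain rule in the manner of information theoretic de Finetti theorems such as \cite{BH}. Proposition~\ref{P:global} is a finitary relative of the representation theorems in \cite{Al,CT}.

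The plan is to reduce a coloring of a Boolean lattice to a coloring of a linear order. Section~\ref{S:comb} has the Ramsey theorem that we apply to the latter. In Section~\ref{S:sys}, we introduce systems of random colorings and state two propositions about them, which are proved in Sections~\ref{S:can} and~\ref{S:glob}. Theorems~\ref{T:up} and~\ref{T:p} are deduced in Section~\ref{S:pr}. Section~\ref{S:sharp} contains the proof of Theorem~\ref{T:low}.

\section{A Ramsey theorem for combs}\label{S:comb}

We identify a natural number $m$ with $\{0,\dots,m-1\}$. Let $\Theta=\{0,1\}^m$, ordered lexicographically. For $a\neq b$ in $\Theta$, let $\delta(a,b)$ be the first coordinate at which they differ, and put $\delta(a,a)=\infty$. For $a\leq b\leq c$,
\begin{equation}\label{E:ultra}
\delta(a,c)=\min(\delta(a,b),\delta(b,c)),\quad\hbox{and}\quad\delta(a,b)\neq\delta(b,c)\hbox{ if }a\neq c.
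\end{equation}
A subset of $\Theta$ is a {\em comb} if $\delta(a,b)=\delta(a,c)$ for all its elements $a<b<c$.

\begin{lemma}\label{L:comb}
Let $k,q\geq2$, $t=R_{k-1}(n;q)$ and $m\geq 4t^k\log(2q)$. Each $q$-coloring of the $k$-element combs is constant on the $k$-element subsets of some $n$-element comb.
\end{lemma}

\begin{proof}
A cylinder is the set of all strings with a given prefix. We choose points $a_1,\dots,a_t$ and sets $\Theta=S_0\supseteq\dots\supseteq S_t$, with $S_i$ a subset of density at least $\gamma_i=(2q)^{-it^{k-2}}$ of a cylinder.

Start with the cylinder of $S_{i-1}$. As long as $S_{i-1}$ misses the left half of the current cylinder, or has density less than $\gamma_{i-1}/2$ in the right half, pass to the other half. This multiplies the density by at least $3/2$, so it happens at most $2\log(1/\gamma_{i-1})$ times. Now pick $a_i\in S_{i-1}$ in the left half. Classify the points $z\in S_{i-1}$ of the right half by the colors of the combs $A\cup\{z\}$, where $a_i\in A\subseteq\{a_1,\dots,a_i\}$ and $|A|=k-1$. Let $S_i$ be a largest class.

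The process uses fewer than $m$ coordinates. The points $a_i$ form a comb in which the color of a $k$-element set depends only on its first $k-1$ elements. The choice of $t$ finishes the proof.
\end{proof}

\section{Complexes and systems of distributions}\label{S:sys}

{\em Until the end of Section~\ref{S:glob}, we fix $n\geq k\geq2$ and $m\geq 1$, and we put $E=2^{2(mn+n^2)}$.}

A {\em complex} $K$ is a finite simplicial complex, whose faces (including $\emptyset$) have at most $k$ vertices, with the following data. Each vertex $v$ has a {\em position} $\pos v\in\Theta$ and a {\em label} $\lambda(v)\in m\cup\{\infty\}$, and each edge is marked as {\em solid} or {\em dashed}. A path is {\em increasing} if positions strictly increase along it. We write $u<_Kv$ if a nontrivial increasing path of solid edges leads from $u$ to $v$. We require:
\begin{enumerate}
\item[(K1)] the ends of an edge have distinct positions, and if $uv$ is an edge with $\pos u<\pos v$, then $\delta(\pos u,\pos v)=\lambda(u)$;
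\item[(K2)] if $u<_Kv$, then $uv$ is not a dashed edge.
\end{enumerate}
The {\em height} of a vertex is the largest number of vertices of an increasing path ending at it. Let $\|K\|$ be the maximum of the number of faces and of $2^h$, where $h$ is the largest height.

A {\em morphism} is an injection of vertices that maps faces to faces and preserves positions, marks and {\em finite} labels. So a vertex labeled $\infty$ may be sent to a vertex with any label.

Given disjoint sets of vertices $A_1,\dots,A_r$ and a number $s$, the {\em blow-up} $K^*$ is obtained by replacing each $A_j$ by $s$ copies, with the same positions and labels. For $i\in s^r$, let $e_i\colon K\to K^*$ send $A_j$ to its copy number $i_j$ and fix the other vertices. The faces and marks of $K^*$ are the images of those of $K$ under the maps $e_i$. Then $K^*$ is a complex and $\|K^*\|\leq s^r\|K\|$. We identify $K$ with $e_0(K)$.

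A {\em test} is a complex on an $n$-element comb, with $\pos a=a$, in which all sets of size at most $k$ are faces and the last label is $\infty$. By (K1) and (K2), a test is the same as an $n$-element comb with a partial order contained in the order of $\Theta$.

A {\em shape} is a complex, taken up to isomorphism, whose vertex set is a face. A shape $\tau$ is {\em open}, of {\em rank} $2|\tau|-1$, if its last vertex is labeled $\infty$. Otherwise it is {\em closed}, of rank $2|\tau|$. An {\em occurrence} of $\tau$ in $K$ is a morphism $\tau\to K$. Each nonempty face is the image of one occurrence of an open shape and of at most one occurrence of a closed shape. A shape has at most one occurrence in a test. There are at most $E$ tests and at most $E$ shapes.

Distances between distributions are always total variation distances. An {\em $(\ell,T)$-system of rank $j$} consists of a set $V_\tau$ of size at most $2^\ell$ for each shape $\tau$ of rank at most $j$, and of a distribution $\mu_K$ for each complex $K$ with $\|K\|\leq T$. Here $\mu_K$ is a joint distribution of the {\em variables of $K$}, there being one $V_\tau$-valued variable for each occurrence in $K$ of such a shape $\tau$. We require that, for each morphism $K'\to K$, the distribution induced by $\mu_K$ on the variables of $K'$ is within $1/T$ of $\mu_{K'}$. We always assume $\ell\geq1$ and $T\geq E$.

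A system is {\em $\eta$-global} if there is a random function $\phi$ on shapes, with $\phi(\tau)\in V_\tau$, such that for each test $S$, giving each occurrence of $\tau$ in $S$ the value $\phi(\tau)$ produces a distribution within $\eta$ of $\mu_S$.

Let $\cP(M)$ be the power set of $M$, and let $\chi$ be a $d$-coloring of the $k$-element subsets of $\Theta\times\cP(M)$. A coloring of the $k$-element faces of a test $S$ is {\em realized in $\chi$} if there are sets $x_a\subseteq M$, for $a\in S$, such that
\[
x_a\subseteq x_b\Longleftrightarrow a<_Sb\qquad\hbox{for }a<b\hbox{ in }S,
\]
and each $k$-element face $\sigma$ has color $\chi(\{(a,x_a)\colon a\in\sigma\})$.

\begin{proposition}\label{P:sys}
There is $C=C(k,d)$ such that if $T\geq E$ and $M\geq 2^{(\log T)^C}$, then for each $\chi$ there is a $(d,T)$-system of rank $2k-1$ with the following property. The variables on $k$-element faces are colors, and for each test $S$, each coloring of positive $\mu_S$-probability is realized in $\chi$.
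\end{proposition}

\begin{proposition}\label{P:global}
There is $C=C(k)$ such that if $T\geq(\ell E)^C$, then each $(\ell,T)$-system of rank $2k-1$ is $E^{-2}$-global.
\end{proposition}

Both proofs use entropy $H$, mutual information $I$, and Pinsker's inequality in the following form. If $I(\alpha;\beta\mid\gamma)\leq\epsilon^2$, then replacing $\alpha$ by a fresh sample from its conditional distribution given $\gamma$ moves the distribution of $(\alpha,\beta,\gamma)$ by at most $\epsilon$.

\section{Certain canonical distributions}\label{S:can}

In this section we prove Proposition~\ref{P:sys}. Fix $\chi$ and a complex $K$ with $\|K\|\leq T$. Let $s$ be a number to be chosen later, and put $\epsilon=2\sqrt{(T\log d)/s}$.

A {\em layout} is a multiset of $M$ sets of vertices of $K$. We add and subtract multisets as formal sums. List the members of a layout in a uniformly random order $U_0,\dots,U_{M-1}$, put $x_v=\{i\colon v\in U_i\}$, and give each $k$-element face $\sigma$ the color $\chi(\{(\pos v,x_v)\colon v\in\sigma\})$. The distribution of this coloring is the {\em law} of the layout.

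\begin{lemma}\label{L:flip}
Let $A_1,\dots,A_r$, $r\geq2$, be disjoint sets of vertices such that no face meets all of them, with $A_2,\dots,A_r$ nonempty. For a set of vertices $U$ and $I\subseteq\{1,\dots,r\}$, put $U_I=U\triangle\bigcup_{j\in I}A_j$. Assume that a layout $\nu$ contains at least $t$ copies of $U$ and at least $(2s)^rt$ copies of each $U_I$ with $I\not\subseteq\{1\}$. Then
\[
\nu'=\nu-t\sum_I(-1)^{|I|}U_I
\]
is a layout whose law is within $\epsilon$ of the law of $\nu$.
\end{lemma}

\begin{proof}
If $A_1=\emptyset$, then $\nu'=\nu$, so assume $A_1\neq\emptyset$. Let $g\colon s^r\to\{0,1\}$ be uniformly random. We build a layout on $K^*$. For $i'=(i_2,\dots,i_r)\in s^{r-1}$ and $J\subseteq\{2,\dots,r\}$, take $t$ copies of the set obtained from the preimage of $U$ in $K^*$ by complementing it
\begin{enumerate}
\item[(a)] on all copies of $A_j$, $j\geq2$, except on copy number $i_j$ when $j\notin J$;
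\item[(b)] on those copies $i_1$ of $A_1$ for which $|J|+g(i_1,i')$ is odd.
\end{enumerate}
Pull these sets back by $e_i$, where $i=(i_1,i')$. The sets indexed by $i'$ give $t$ copies of each $U_I$ with $|I|\equiv g(i)\pmod 2$. For an index $i''\neq i'$, pick $j$ with $i''_j\neq i_j$. The pullbacks are then sets $U_I$ with $j\in I$, and adding $j$ to $J$, or removing it, only changes whether $1\in I$. So the indices $i''\neq i'$ contribute a multiset $\nu_1$ that does not depend on $g$, and hence, as one sees by taking $g$ constant, not on $i$. It has at most $(2s)^{r-1}t$ members, all of the form $U_I$ with $I\not\subseteq\{1\}$.

Complete the layout on $K^*$ by the preimages of the members of the multiset $\nu-\nu_1-t\sum_{|I|\text{ even}}U_I$. Its pullback by $e_i$ is $\nu$ if $g(i)=0$ and $\nu'$ if $g(i)=1$.

Let $\omega$ be the resulting random coloring of $K^*$. Each face of $K$ has at most $s^{r-1}$ copies, so $H(\omega)\leq s^{r-1}T\log d$. The bits $g(i)$ are independent, so $\sum_iI(g(i);\omega)\leq H(\omega)$. Thus $I(g(i);\omega)\leq(\epsilon/2)^2$ for some $i$. By Pinsker's inequality, the distributions of $\omega$ given $g(i)=0$ and given $g(i)=1$ are within $\epsilon$. Restrict them to $e_i(K)$.
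\end{proof}

A {\em type} of $K$ is a pair $(A,\theta)$, where $A$ is a face without solid edges, $\theta\in\Theta$, and
\[
\pos a\leq\theta\ \hbox{ and }\ \delta(\pos a,\theta)\in\{\lambda(a),\infty\}\quad\hbox{for all }a\in A.
\]
There are at most $T^2$ types. Let $\up_K(A)$ be the upward closure of $A$ under $<_K$. The {\em pattern} of the type is
\[
U_K(A,\theta)=\up_K(A)\cup\{v\colon\pos v>\theta\}.
\]
A {\em combination} of types is a formal sum of types with integer coefficients, and its {\em norm} is the sum of the absolute values of the coefficients. Inside a layout, a type stands for its pattern.

Put $b=2^{k+2}$ and $q_j=(b^3s^{k+1})^j$. Let $\cT$ be a set of types, and let $\Xi$ be a formal sum of sets whose coefficients add up to $1$. We say that $U$ {\em can be traded for $\Xi$ over $\cT$ at cost $j$} if the following holds. Whenever $\nu+tU$ is a layout and the multiset $\nu$ contains at least $tq_j$ copies of the pattern of each type in $\cT$, then $\nu+t\Xi$ is a layout, and the two laws are within $b^j\epsilon$.

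\begin{lemma}\label{L:trade}
Let $U$ and $A_1,\dots,A_r$ be as in Lemma~\ref{L:flip}, with $r\leq k+1$. Assume that each $U_I$, $I\neq\emptyset$, can be traded over $\cT$ at cost $j-1$ for a combination $\Xi_I$ of types from $\cT$ of norm at most $b^{j-1}$; for $I=\{1\}$ we also allow $\Xi_I=U_I$. Then $U$ can be traded over $\cT$ at cost $j$ for $\sum_{I\neq\emptyset}(-1)^{|I|+1}\Xi_I$.
\end{lemma}

\begin{proof}
Put $t'=bs^{k+1}t$. For each $I\neq\emptyset$, trade backwards, replacing $t'\Xi_I$ by $t'U_I$. Apply Lemma~\ref{L:flip} to remove the $t$ copies of $U$. Then trade the $t'\pm t$ copies of each $U_I$ for $\Xi_I$. (If $\Xi_{\{1\}}=U_{\{1\}}$, omit both trades for $I=\{1\}$.) Altogether at most $2t'b^j$ members are taken from $\nu$. Since $tq_j\geq 2t'(b^j+q_{j-1})$, each trade is allowed. The law moves by at most $(b-2)b^{j-1}\epsilon+\epsilon\leq b^j\epsilon$.
\end{proof}

A {\em state} is a pair $(U,\theta)$, where $U$ is upward closed under $<_K$ and contains all $v$ with $\pos v>\theta$. A type $(B,\theta')$ is {\em below} it if $B\subseteq U$ and $\theta'\leq\theta$. Put $D=\lceil2(\log T+3)^{2k+2}\rceil$.

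\begin{lemma}\label{L:exp}
If $(U,\theta)$ is a state and $\cT$ is the set of types below it, then $U$ can be traded over $\cT$ at cost $D$ for a combination of types from $\cT$ of norm at most $b^D$.
\end{lemma}

\begin{proof}
Let $G$ be the set of minimal elements of $U$ with position at most $\theta$. Then $U=\up_K(G)\cup\{v\colon\pos v>\theta\}$. Split $G$ into the nonempty classes $G_1,G_2,\dots$ of vertices of heights $h_1<h_2<\cdots$. Vertices of equal height are not adjacent. The {\em potential} of the state is the sequence of pairs $(h_i,-\lceil\log|G_i|\rceil)$, $i\leq k+1$, with a largest symbol in place of missing pairs, followed by $1$ if $(G,\theta)$ is a type and by $0$ otherwise. Potentials are ordered lexicographically, and there are at most $D$ of them.

If $(G,\theta)$ is a type, then $U$ is its pattern, and there is nothing to trade. Otherwise, we find $A_1,\dots,A_r$ such that each $U_I$, $I\neq\emptyset$, belongs to a state of larger potential, below which there are only types from $\cT$. The lemma then follows from Lemma~\ref{L:trade} by downward induction on the potential. Note that when elements of $G$ are deleted from $U$, each new minimal element has larger height than one of the deleted ones.

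Assume first that $G$ is not a face. Let $j$ be least such that $G_1\cup\dots\cup G_j$ is not a face. Then $j\leq k+1$, and $G_1,\dots,G_{j-1}$ are singletons. If $|G_j|\geq2$, split $G_j$ into sets $A_1,A_2$ whose sizes differ by at most one. If $|G_j|=1$, let $A_i=G_i$ for $i\leq j$. In both cases the states $(U_I,\theta)$ are as required.

Assume now that $G$ is a face, necessarily nonempty. By (K1), $G$ forms a type with the position of its last vertex. Let $\theta'<\theta$ be largest such that $(G,\theta')$ is a type. Put $A_1=\{v\notin U\colon\pos v>\theta'\}$, and let $A_2,\dots,A_r$ be the singletons of $G$. If $G\cup\{v\}$ were a face for some $v\in A_1$, then $(G,\pos v)$ would be a type by (K1), contrary to the choice of $\theta'$. So no face meets all the $A_i$. Use the state $(U_I,\theta)$ if $1\notin I$, and $(U_I,\theta')$ if $1\in I$. For $I=\{1\}$, the set $G$ is unchanged and the last entry of the potential increases. For the other $I$, an element of $G$ is deleted and an earlier entry increases.
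\end{proof}

For a type $(A,\theta)$, list $A$ as $a_1,a_2,\dots$ by increasing position. Pad the sequence $\delta(\pos a_1,\theta),\delta(\pos a_2,\theta),\dots$ to length $k$ with a symbol larger than $\infty$. The {\em weight} $w(A,\theta)\in\{1,\dots,(m+2)^k\}$ is the place of this sequence in the lexicographic order of all sequences of $k$ symbols.

\begin{proof}[Proof of Proposition~\ref{P:sys}]
Let $s$ be least with $kT^2b^{D+1}\epsilon\leq1/(2T)$. Put $q=kq_{D+1}$ and $Q=4T^5q$. Then $\log Q$ is bounded by a power of $\log T$, so for a suitable $C$ we have $M\geq2T^2Q^{(m+2)^k}$.

For each type of $K$, of weight $w$, choose independently a uniformly random integer in $(Q^w,2Q^w]$, its {\em multiplicity}, and take that many copies of its pattern. Add copies of $\emptyset$ to get a layout. Let $\mu_K$ be the law of this layout, averaged over the multiplicities. The variables on faces with fewer than $k$ vertices are constant.

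Let $S$ be a test and let $a<b$ be in $S$. Patterns are upward closed, so $a<_Sb$ implies $x_a\subseteq x_b$. If $a\not<_Sb$, then the pattern of the type $(\{a\},b)$ contains $a$ and not $b$, so $x_a\not\subseteq x_b$. Thus each coloring of positive probability is realized.

It remains to consider a morphism $K'\to K$, which we view as an inclusion. Each type of $K'$ is a type of $K$ with the same weight. Fix a type $(A,\theta)$ of $K$, and let $U$ be the trace of its pattern on $K'$. Then $(U,\theta)$ is a state of $K'$.

\begin{claim}\label{Cl1}
If a type $(B,\theta')$ of $K'$ is below $(U,\theta)$, then $w(B,\theta')>w(A,\theta)$, unless $B=A$ and $(A,\theta)$ is a type of $K'$.
\end{claim}

\noindent Proof of Claim~\ref{Cl1}. List $A$ and $B$ as $a_1,a_2,\dots$ and $b_1,b_2,\dots$ by increasing position. If $a_i=b_i$, then $\delta(\pos b_i,\theta')\geq\delta(\pos a_i,\theta)$ by \eqref{E:ultra}. If $B=A$ and all these are equalities, then $(A,\theta)$ is a type of $K'$.

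So assume $B\neq A$, and let $i$ be the first place where the lists differ. If $b_i$ does not exist, we are done. Otherwise $b_i\in\up_K(\{a_l\})$ for some $l$, and $l\geq i$ since $B$ is an antichain of $<_K$ by (K2). So $a_i$ exists and has a neighbor $v$ in $K$ with
\[
\pos a_i<\pos v\leq\pos b_i\leq\theta'\leq\theta;
\]
take $v=a_l$ if $l>i$, and the second vertex of an increasing path from $a_i$ to $b_i$ if $l=i$. Now $\delta(\pos a_i,\pos v)=\lambda(a_i)=\delta(\pos a_i,\theta)$. By \eqref{E:ultra}, $\delta(\pos b_i,\theta')\geq\delta(\pos v,\theta)>\delta(\pos a_i,\theta)$, which proves the claim.

\smallskip

Let $\cT$ be the set of types of $K'$ of weight larger than $w(A,\theta)$.

\begin{claim}\label{Cl2}
There is a combination $\Xi$ of types from $\cT$, of norm at most $q$, such that at most $k$ trades in $K'$, over $\cT$ and at cost $D+1$, turn $U$ into $U_{K'}(A,\theta)+\Xi$ if $(A,\theta)$ is a type of $K'$, and into $\Xi$ otherwise.
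\end{claim}

\noindent Proof of Claim~\ref{Cl2}. The second case follows from Lemma~\ref{L:exp} and Claim~\ref{Cl1}. In the first case, put
\[
F_i=U_{K'}(A,\theta)\cup\bigl(\up_K(\{a_1,\dots,a_i\})\cap K'\bigr),
\]
so that $F_0=U_{K'}(A,\theta)$ and $F_{|A|}=U$. No $v\in F_i\setminus F_{i-1}$ is adjacent to $a_i$ in $K'$, since the edge would be solid by (K2) for $K$, and then $v\in F_0$. As $a_i$ is minimal in $U$, the pairs $(F_i\setminus\{a_i\},\theta)$ and $(F_{i-1}\setminus\{a_i\},\theta)$ are states of $K'$. By Claim~\ref{Cl1}, all types below them are in $\cT$. Apply Lemma~\ref{L:exp} to these two states, and then Lemma~\ref{L:trade} with $A_1=F_i\setminus F_{i-1}$ and $A_2=\{a_i\}$. This trades $F_i$ for the sum of $F_{i-1}$ and a combination of norm at most $2b^D$. The claim follows.

\smallskip

Fix the multiplicities and restrict the layout of $K$ to $K'$. Apply Claim~\ref{Cl2} to all types of $K$, in the order of decreasing weight. After a type of $K'$ of weight $w$ has been treated, its multiplicity changes by at most $2T^2qQ^{w-1}$ in total. It therefore stays above $Q^w/2\geq2Q^{w-1}q$, so all the trades are allowed. They move the law by at most $1/(2T)$.

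We end with a layout of the kind defining $\mu_{K'}$, except that the multiplicity of each type of weight $w$ is shifted by at most $2T^2qQ^{w-1}$. The shift depends only on the multiplicities of types of $K$ of smaller weight. Reveal the multiplicities in the order of increasing weight. Given the earlier ones, each shifted multiplicity is within $2T^2q/Q$ of the uniform distribution on $(Q^w,2Q^w]$. So the joint distribution is within $2T^4q/Q=1/(2T)$ of the one defining $\mu_{K'}$, as required.
\end{proof}

\section{Making a system global}\label{S:glob}

We prove Proposition~\ref{P:global} by lowering the rank one step at a time. Each variable of top rank will be imitated using auxiliary vertices, and the information carried by those vertices will be stored in variables of lower rank.

Fix an $(\ell,T)$-system of rank $j\geq1$. A {\em decoder} is a randomized map. An {\em observation} on a complex $W$ is a random variable with at most $2^\ell$ values that is computed from independent auxiliary randomness and from the variables of a subcomplex of $W$, its {\em support}.

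\begin{lemma}\label{L:sub}
Let $\Gamma^*$ be the blow-up of a complex $\Gamma$ given by $A_1,\dots,A_r$ and $s$, where $s^r\|\Gamma\|\leq T$. Let $\xi=(\xi',\xi'')$ be the variables of $\Gamma$ on the faces meeting all of $A_1,\dots,A_r$, split in any way into two groups, and let $\zeta$ be the other variables. Let $\xi_i$ be the copy of $\xi$ under $e_i$. There is a decoder producing $\hat\xi$ from $\xi'$ and $(\xi_i)_{i\neq0}$ with the following property.

Let $\Gamma\to W$ be a morphism with $s^r\|W\|\leq T$. Let $O$ be a tuple of at most $E$ observations on $W$, the support of each missing one of $A_1,\dots,A_r$. Then under $\mu_{W^*}$, the distributions of $(O,\zeta,\xi',\xi'')$ and $(O,\zeta,\xi',\hat\xi)$ are within
\[
\sqrt{\ell(E+2\|\Gamma\|)/s}+4/T.
\]
\end{lemma}

\begin{proof}
Order $s^r$ lexicographically. Let $\kappa_i$ sample $\xi''_i$ from its conditional distribution under $\mu_{\Gamma^*}$ given $\xi'_i$ and $\xi_{<i}$. Let $g_i$ be the automorphism of $\Gamma^*$, and of $W^*$, that exchanges copies number $0$ and $i_l$ of $A_l$, for each $l$. The decoder picks $i$ uniformly and applies $\kappa_i$ to the variables permuted by $g_i$. It reads only $\xi'$ and $(\xi_i)_{i\neq0}$.

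Let $V=(O_i,\zeta_i)_i$, where $O_i$ is computed in $e_i(W)$, with the same auxiliary randomness for all $i$. Each entry of $(O,\zeta)$ has at most $s^{r-1}$ distinct copies. So under $\mu_{W^*}$,
\[
\sum_iI(\xi''_i;V\mid\xi'_i,\xi_{<i})\leq\sum_iI(\xi_i;V\mid\xi_{<i})\leq H(V)\leq s^{r-1}\ell(E+2\|\Gamma\|).
\]
By Pinsker's inequality and concavity, resampling $\xi''_i$ given $(\xi'_i,\xi_{<i})$ moves the distribution of $(O_i,\zeta_i,\xi_i)$ by at most the square root in the statement, on average over $i$. The distributions of $(\xi_i,\xi_{<i})$ under $\mu_{W^*}$ and $\mu_{\Gamma^*}$ are within $1/T$, so resampling with $\kappa_i$ instead costs at most $2/T$. Applying $g_i$ moves each of the two compared distributions by at most $1/T$.
\end{proof}

A complex {\em lies over} a shape or a test if matching vertices by position defines a map into it that sends edges to edges with the same mark. Note that lying over a shape or a test implies (K2).

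Let $\Gamma\supseteq\tau$ lie over a shape $\tau$. The vertices outside $\tau$, and the faces containing such a vertex, are called {\em new}. The {\em carrier} of $x\in\tau$ is $\{x\}$. The carrier of a new vertex $v$ is the set of all $x\in\tau$ joined to $v$ by a path with at most $k$ edges whose vertices other than $x$ are new. The carrier $\car\sigma$ of a face $\sigma$ is the union of the carriers of its vertices. Given an occurrence of $\tau$ in a complex $W$ lying over a test, let $W\cup\Gamma$ be obtained by gluing along $\tau$, keeping the labels of $W$. It is a complex lying over the same test.

For $\tau$ of rank $j$, let $\xi_\tau$ be the variable of the identity occurrence of $\tau$. Let $\xi^\circ_\tau$ be the variable of the open shape on the same face if $\tau$ is closed, and the empty tuple if $\tau$ is open.

\begin{lemma}\label{L:gad}
There is $C_1=C_1(k)$ such that, if $T\geq(\ell E)^{C_1}$, then for each shape $\tau$ of rank $j$ there are a complex $\Gamma_\tau\supseteq\tau$ lying over $\tau$, with $\|\Gamma_\tau\|\leq(\ell E)^{C_1}$, and a decoder producing $\hat\xi_\tau$ from $\xi^\circ_\tau$ and the variables on new faces, such that:
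\begin{enumerate}
\item[(i)] the carrier of each new face is a proper subset of $\tau$;
\item[(ii)] if $\tau$ occurs in a complex $W$ lying over a test, $(\ell E)^{C_1}\|W\|\leq T$, and $O$ is a tuple of at most $E$ observations on $W$, the support of each missing a vertex of $\tau$, then under $\mu_{W\cup\Gamma_\tau}$ the distributions of $(O,\xi^\circ_\tau,\xi_\tau)$ and $(O,\xi^\circ_\tau,\hat\xi_\tau)$ are within $E^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $\Gamma_\tau$ in steps. Along the way, we place each new vertex at a point of the simplex $\{z\in[0,1]^\tau\colon\sum_xz_x=1\}$ so that
\begin{equation}\label{E:zero}
\hbox{each new neighbor of }x\in\tau\hbox{ has }z_x=0.
\end{equation}
Edges between new vertices thereby acquire a Euclidean length.

In the first step, apply Lemma~\ref{L:sub} to $\tau$ and its singletons, with $\xi'=\xi^\circ_\tau$ and $\xi''=\xi_\tau$. Let $\Gamma=\tau^*$, and place the new copies of $x$ at the point with $z_x=1$.

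In each later step, we pick distinct occupied points $y,z$ and let $A_1,A_2$ be the sets of new vertices placed at them. Apply Lemma~\ref{L:sub} to the current $\Gamma$, with $\xi'$ empty. The next complex is the subcomplex of $\Gamma^*$ consisting of the faces of $\Gamma$ that do not meet both $A_1$ and $A_2$, and of all subsets of the faces $e_i(\sigma)$, where $i\neq0$ and $\sigma$ meets both. The decoder imitates the variables of the deleted faces from variables of the next complex. Place the added copies of $A_1$ at $(y+2z)/3$ and those of $A_2$ at $(2y+z)/3$. An added vertex is adjacent to $x\in\tau$ only if $x$ has neighbors in both $A_1$ and $A_2$, so \eqref{E:zero} is preserved.

Assume that all lengths are at most $\beta$ and that $0.95\beta<|y-z|\leq\beta$. The step deletes all edges between $A_1$ and $A_2$. An added edge between new vertices has length $0$ or $|y-z|/3$, or it joins a trisection point of $[y,z]$ to a point within $\beta$ of both $y$ and $z$. In the last case its squared length is at most $\beta^2-\frac29|y-z|^2$. So all added edges are shorter than $0.95\beta$. Treating each such pair $y,z$ once, we lower the bound $\beta$ to $0.95\beta$. Each step occupies at most two more points. Hence after a number of steps bounded by some $c=c(k)$, all lengths are less than $k^{-2}$. Let $\Gamma_\tau$ be the resulting complex.

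(i) Let $v$ be a new vertex of a face $\sigma$, and let $x\in\car\sigma$. Then $v$ is joined to a new neighbor of $x$ by a path of new vertices with at most $k$ edges. By \eqref{E:zero}, the $x$-coordinate of $v$ is less than $1/k$. This cannot hold for all $x\in\tau$.

(ii) In each step, choose $s$ least such that the square root in Lemma~\ref{L:sub} is at most $E^{-5}/(2c)$. Then all the numbers $s$ and $\|\Gamma\|$ are bounded by a power of $\ell E$ depending only on $k$. Compose the decoders, from the last to the first. Lemma~\ref{L:sub} applies to $W$ in the first step. In the later steps it applies to $W\cup\Gamma$, since the supports of the observations miss all new vertices. In each step, the glued complexes before and after the step both have morphisms into the blow-up, and passing between them costs $2/T$. The total error is at most $E^{-5}/2+6c/T\leq E^{-5}$ if $C_1$ is large.
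\end{proof}

We now attach pieces of the complexes $\Gamma_\tau$ to an arbitrary complex $W$, obtaining $W^+$. For a shape $\tau$ of rank $j$, a new vertex $v$ of $\Gamma_\tau$, and an occurrence $f$ of $\tau\res\car v$ in $W$, add a vertex $(\tau,v,f)$ with the position and label of $v$. For a new face $\sigma$ of $\Gamma_\tau$ and an occurrence $f$ of $\tau\res\car\sigma$ in $W$, add the face
\[
\sigma_f=\{f(x)\colon x\in\sigma\cap\tau\}\cup\{(\tau,v,f\res\car v)\colon v\in\sigma\setminus\tau\},
\]
with its edges marked as in $\sigma$.

\begin{lemma}\label{L:plus}
$W^+$ is a complex, and $\|W^+\|\leq(\ell E\|W\|)^{C_2}$ for some $C_2=C_2(k)$.
\end{lemma}

\begin{proof}
Condition (K1) holds since occurrences preserve finite labels.

Consider a path with pairwise distinct positions, whose ends are in $W$ and whose inner vertices, at least one, are added. The inner vertices come from a single $\tau$, and the path projects to a path in $\Gamma_\tau$ between some $x,y\in\tau$, with at most $k$ vertices. So $x$ and $y$ are in the carriers of all inner vertices. The occurrences indexing adjacent added vertices agree on their common domain. Hence the ends of the path are $f(x)$ and $f(y)$ for a single occurrence $f$. They are thus joined by an edge of $W$ marked like $xy$, which we call the {\em shortcut} of the path.

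Suppose an increasing solid path and a dashed edge form a cycle in $W^+$. If at most one of its vertices is in $W$, then it projects to such a cycle in some $\tau$, which is impossible. Otherwise, replace each arc running through added vertices by its shortcut. By (K2) for $\tau$, the shortcut is dashed if the arc contains the dashed edge, and solid if it does not. This contradicts (K2) for $W$.

By the same use of shortcuts, if heights in $W$ are at most $h$, then heights in $W^+$ are at most $h+k(h+1)$. The number of faces is at most $\|W\|(1+E(\ell E)^{C_1})$.
\end{proof}

\begin{lemma}\label{L:desc}
There is $C_3=C_3(k)$ such that, if $T'\geq E$ and $T\geq(\ell ET')^{C_3}$, then there is an $((\ell E)^{C_3},T')$-system of rank $j-1$ with the following property: if it is $\eta$-global, then the given system is $(\eta+E^{-3})$-global.
\end{lemma}

\begin{proof}
Let $\|W\|\leq T'$, and sample from $\mu_{W^+}$. Let $f$ be an occurrence in $W$ of a shape $\rho$ of rank less than $j$. The variable of $f$ in the new system consists of its old variable and, for each $\tau$ of rank $j$ and each new face $\sigma$ of $\Gamma_\tau$ with $\tau\res\car\sigma=\rho$, of the copies on $\sigma_f$ of the variables on $\sigma$. It takes at most $\ell(1+2E(\ell E)^{C_1})$ bits. A morphism $W_1\to W_2$ induces a morphism $W_1^+\to W_2^+$ that respects these definitions. So we have a system.

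Let $\phi'$ witness that it is $\eta$-global. For $\rho$ of rank less than $j$, let $\phi(\rho)$ be the old part of $\phi'(\rho)$. For $\tau$ of rank $j$, by Lemma~\ref{L:gad}(i), $\phi'$ provides values for all the variables read by the decoder of $\tau$. Let $\phi(\tau)$ be its output, the decoders being run independently.

Let $S$ be a test, and let $\tau_1,\dots,\tau_u$ be the shapes of rank $j$ occurring in it. Under $\mu_{S^+}$, let $\omega_i$ be the tuple of the variables of $S$, with $\xi_{\tau_1},\dots,\xi_{\tau_i}$ replaced by $\hat\xi_{\tau_1},\dots,\hat\xi_{\tau_i}$. The distribution that $\phi$ produces on $S$ is within $\eta$ of that of $\omega_u$, and the distribution of $\omega_0$ is within $1/T$ of $\mu_S$.

Apply Lemma~\ref{L:gad}(ii) to $\tau_i$ and to $W=S\cup\Gamma_{\tau_1}\cup\dots\cup\Gamma_{\tau_{i-1}}\subseteq S^+$. As observations take the entries of $\omega_{i-1}$ that are not on the face $\tau_i$. There are at most $2^{n+1}\leq E$ of them. Each sits on another face of size at most $|\tau_i|$, so its support misses a vertex of $\tau_i$. Hence the distributions of $\omega_{i-1}$ and $\omega_i$ are within $E^{-5}+2/T$. Since $u\leq E$, the errors add up to at most $\eta+E^{-3}$.
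\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:global}]
A system of rank $0$ with $T=E^3$ is $E^{-3}$-global, since the empty complex has a morphism into each test. If $C$ is large, then $2k-1$ applications of Lemma~\ref{L:desc} lead from the given system to such a system. Finally, $2kE^{-3}\leq E^{-2}$.
\end{proof}

\section{Proof of Theorems~\ref{T:up} and~\ref{T:p}}\label{S:pr}

Let $\Pi$ be the set of partial orders on $k$ contained in the natural order, and put $q=d^{|\Pi|}$. A $k$-element face $\sigma$ of a test determines an element $P_\sigma$ of $\Pi$.

\begin{proposition}\label{P:trans}
There is $C=C(k,d)$ such that the following holds for $M\geq2^{(mn)^C}$. For each $d$-coloring $\chi$ of the $k$-element subsets of $\Theta\times\cP(M)$, one can assign a function $\phi_\sigma\colon\Pi\to d$ to each $k$-element comb $\sigma$ so that, for every test, the coloring $\sigma\mapsto\phi_\sigma(P_\sigma)$ is realized in $\chi$.
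\end{proposition}

\begin{proof}
Take the least $T$ allowed by Proposition~\ref{P:global} for $\ell=d$; then $\log T=O(mn+n^2)$. The system given by Proposition~\ref{P:sys} is $E^{-2}$-global. There are at most $E$ tests, so some value of the random function $\phi$ gives, on every test $S$, an assignment of positive $\mu_S$-probability. An open shape with $k$ vertices is just a $k$-element comb together with an element of $\Pi$, so this value of $\phi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:up}]
Take the least $m$ allowed by Lemma~\ref{L:comb}, and then the least $M$ allowed by Proposition~\ref{P:trans}. Let $N\geq2^m+M$. Identify $(a,x)\in\Theta\times\cP(M)$ with
\[
\{0,\dots,i_a-1\}\cup\{2^m+t\colon t\in x\}\in\cB_N,
\]
where $i_a$ is the number of predecessors of $a$ in $\Theta$. If $a<b$, then $(a,x)$ precedes $(b,y)$ in the linear order of $\cB_N$, and it is contained in $(b,y)$ precisely when $x\subseteq y$.

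Given a $d$-coloring, apply Proposition~\ref{P:trans}. By Lemma~\ref{L:comb}, there is an $n$-element comb on which $\sigma\mapsto\phi_\sigma$ is constant. Make it a test by transferring to it the partial order of $\cY$ along the increasing bijection. The points $(a,x_a)$ given by the realization form a copy of $\cY$ in which the color of a $k$-element set $\sigma$ depends only on $P_\sigma$.

If $k\geq3$, then $m\leq\tw_{k-1}(O(n))$ by \eqref{E:ram}, so $2^m+M\leq\tw_k(O(n))$. If $k=2$, then $m=O(n^2)$, so $2^m+M\leq2^{n^{O(1)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:p}]
List $\cY$ as $y_1,\dots,y_n$ in the order $L_0$. Forget its partial order, and add points $w_1,\dots,w_{2n+k}$ that increase in all $p$ linear orders, with $y_i$ between $w_{2i-1}$ and $w_{2i}$ in $L_0$. Call the result $\cY^+$. Put $d'=2q$, and take $B\to(\cY^+)^k_{d'}$ with empty partial order and $|B|\leq r^0_p(k,3n+k,d')$. Identify $(B,L_0)$ with a subset of $\Theta$, where $m=\lceil\log|B|\rceil$, and take the least $M$ allowed by Proposition~\ref{P:trans}.

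Let $\cZ$ have the underlying set $B\times\cP(M)$. Put $(a,x)$ below $(b,y)$ in the partial order if $x\subseteq y$ and $a$ precedes $b$ in all $p$ orders of $B$. The linear orders compare first coordinates, with ties broken arbitrarily. The size of $\cZ$ obeys the first bound of the theorem.

Let $\chi$ be a $d$-coloring, extended arbitrarily to $\Theta\times\cP(M)$. Proposition~\ref{P:trans} gives functions $\phi_\sigma$ for combs. The map that complements all digits of $a$ and complements the set $x$ preserves $\delta$, and it reverses both the order of $\Theta$ and inclusion. Conjugating by it, we also get functions $\phi_\sigma$ with the same property for {\em reversed combs}, that is, for sets in which $\delta(a,c)=\delta(b,c)$ whenever $a<b<c$. Since $k\geq3$, no $k$-element set is of both kinds. Define $\phi_\sigma$ arbitrarily for the remaining sets. Color each $k$-element set $\sigma=\{a_1<a_2<\cdots\}\subseteq B$ by $\phi_\sigma$ and by the truth value of $\delta(a_1,a_2)<\delta(a_2,a_3)$. Identify $\cY^+$ with a copy in which isomorphic sets have the same color.

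All $k$-element sets of points $w_t$ are isomorphic, so $\delta_t=\delta(w_t,w_{t+1})$ is strictly monotone for $t\leq2n$. If it increases, then by \eqref{E:ultra}, for $i<j$,
\[
\delta(y_i,y_j)=\min(\delta(y_i,w_{2i}),\delta_{2i}),
\]
so the points $y_i$ form a comb. If it decreases, they form a reversed comb. In both cases, equip them with the partial order of $\cY$ and take a realization. The points $(y_i,x_{y_i})$ form a copy of $\cY$ in $\cZ$. Isomorphic $k$-element subsets of it have the same $\phi_\sigma$ and the same $P_\sigma$, and so the same color.

For the second bound, it suffices to see that $r^0_p(k,n,d')\leq\tw_{pk}(O(n))$. Order $N_0\times\dots\times N_{p-1}$ by each of its coordinates, with ties broken arbitrarily. A $k$-element set without ties is determined by its $p$ projections and its isomorphism type. So it suffices to find $n$-element sets in the factors that are homogeneous for a coloring of $p$-tuples of $k$-element sets with $q'=(d')^{(k!)^p}$ colors. Treating the factors from the last to the first, we see that $N_i=R_k\bigl(n;(q')^{(N_0\cdots N_{i-1})^k}\bigr)$ is enough. By \eqref{E:ram}, $N_i\leq\tw_{(i+1)k}(O(n))$.
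\end{proof}

\section{On the sharpness of the bounds}\label{S:sharp}

\begin{proof}[Proof of Theorem~\ref{T:low}]
Let $\cY$ consist of $x_1,x_2,x,y,y_1,y_2,a_1,\dots,a_{n-6}$, linearly ordered as listed. The only relations of its partial order are
\[
x_1<x,\quad x_2<x,\quad y<y_1,\quad y<y_2,\quad x_1<y_2,\quad x_2<y_1.
\]
Let $\cZ\to(\cY)^k_9$, and let the partial order of $\cZ$ be the intersection of $\Delta$ linear orders. For incomparable $u,v$ with $uL_0v$, let $g(u,v)\geq1$ be the number of those orders in which $v$ precedes $u$, and put $f(u,v)=\lfloor\log g(u,v)\rfloor$.

In a copy of $\cY$, a linear extension that puts $y_1$ before $x_1$, or $y_2$ before $x_2$, puts $y$ before $x$. No linear extension does both. So $g(x,y)\geq g(x_1,y_1)+g(x_2,y_2)$, and therefore
\begin{equation}\label{E:dbl}
f(x,y),\ f(x_1,y_1),\ f(x_2,y_2)\ \hbox{ are not all equal.}
\end{equation}

Put $t=n-k-3$. By \eqref{E:ram}, it suffices to show that $\lfloor\log\Delta\rfloor+1\geq R_{k-1}(t-1;4)$. Otherwise, there is a $4$-coloring $\psi$ of the $(k-1)$-element subsets of $\{0,\dots,\lfloor\log\Delta\rfloor\}$ with no homogeneous set of size $t-1$. Extend $\psi$ arbitrarily to smaller sets. Color an antichain $u_1,\dots,u_k$, listed in the order $L_0$, by
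\begin{enumerate}
\item[(a)] $(1,\psi(\{f(u_1,u_i)\colon i>1\}))$ if $f(u_1,u_2)\neq f(u_1,u_3)$;
\item[(b)] $(2,\psi(\{f(u_i,u_k)\colon i<k\}))$ if $f(u_1,u_2)=f(u_1,u_3)\neq f(u_2,u_3)$;
\item[(c)] a ninth color otherwise.
\end{enumerate}
Color the other sets arbitrarily, and take a copy of $\cY$ whose $k$-element antichains have one color. Each $3$-element antichain ending no later than $a_t$ is an initial segment of a $k$-element one.

In case (a), the numbers $f(a_1,a_i)$, $1<i\leq t$, are distinct and form a homogeneous set for $\psi$. In case (b), so do the numbers $f(a_i,a_t)$, $i<t$. In case (c), $f(u,v)=f(v,a_1)=f(a_1,a_2)$ for all incomparable $uL_0v$ among the first six points, contradicting \eqref{E:dbl}.
\end{proof}

Three questions remain. For $p=1$, $k\geq 3$, $d\geq4$ and large $n$, we have
\[
\tw_k(cn)\leq r_1(k,n,d)\leq\tw_{k+1}(Cn),
\]
and we do not know which height is correct. A witness attaining the lower one could not be a whole Boolean lattice. For $k=2$, we do not know whether $2^{n^C}$ in Theorem~\ref{T:up} can be replaced by $2^{Cn}$. For $p\geq2$, Theorem~\ref{T:p} reduces the tower height of $r_p$, up to one, to that of $r^0_p$, which we have not determined.

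\end{document}
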